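\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PEP}{\mathsf{PEP}}
\newcommand{\PEPd}{\PEP_{\mathrm{dir}}}
\newcommand{\PEPpd}{\PEP^{\mathrm{partial}}_{\mathrm{dir}}}
\newcommand{\PEPpc}{\PEP^{\mathrm{partial}}_{\mathrm{codir}}}
\newcommand{\sw}{\sqsubseteq}
\newcommand{\eps}{\varepsilon}

\title{Post Embedding Problems by Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Karandikar and Schnoebelen that
the Regular Post Embedding Problem with partial (co)directness is
decidable, including their bound on the length of a shortest solution. One
splicing lemma, proved by cancelling a common suffix, replaces their two
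cutting lemmas. It also replaces their two iteration lemmas, so that the
counting theorem follows in a few lines.
\end{abstract}

\section{Introduction}

An instance of the \emph{Regular Post Embedding Problem}, $\PEP$, consists
of morphisms $u,v:\Sigma^*\to\Gamma^*$ and a regular language
$R\subseteq\Sigma^*$. One looks for a word $\sigma\in R$ with
$u(\sigma)\sw v(\sigma)$, where $\sw$ is the scattered subword ordering.
Chambart and Schnoebelen introduced the problem and proved it
decidable~\cite{CS07}. Its complexity is very high: it is complete for the
class $\mathbf{F}_{\omega^\omega}$~\cite{CS08lics,SS11,KSz13}. In the
inter-reducible variant $\PEPd$, every prefix $\tau$ of $\sigma$ has to
satisfy $u(\tau)\sw v(\tau)$~\cite{CS07,CS08}.

Karandikar and Schnoebelen~\cite{KS12,KS15} found a common generalization,
$\PEPpd$, in which a second regular language specifies the prefixes that
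are constrained. The mirror problem, with suffixes, is $\PEPpc$. These
problems are the target of the reductions that decide reachability in
unidirectional channel systems with emptiness tests~\cite{JKS15}. The main
theorem of~\cite{KS15} says that a solvable instance has a solution of
length at most $2L$, where $L$ is an explicit value of the length function
for Higman's Lemma.

We give a simpler proof of that theorem. It is modelled on a folklore
observation about Post's Correspondence Problem. At any position in a
solution, one of the two images overhangs the other, and the solution can
be spliced between two positions that have the same overhang. This works
because equality of words allows one to cancel and append common suffixes.
The subword ordering allows this too. Thus, once the $v$-image of a suffix
of $\sigma$ is replaced by the longest suffix of $u(\sigma)$ that embeds in
it, the folklore argument applies, and now comparable overhangs are enough.

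\paragraph{Comparison with earlier proofs.}
The first proof for plain $\PEP$ used blockers~\cite{CS07}. For the general
theorem, the simplest proof that we know of is the one
in~\cite[Section~4]{KS15}. We owe to it the strategy of shortening a long
solution by means of controlled sequences. Our overhangs are its left and
right \emph{margins}, and we keep that name. The idea of reading the two
kinds of margins in opposite directions comes from there as well.

That proof colours each position blue or red and develops the two colours
separately. It has two cutting lemmas, which take three embedding
computations and rely on rules for factorizing embeddings at extremal
prefixes and suffixes. Two inductions, each with a case analysis on words,
then bound the margins. Here the factorization rules give way to
cancellation, and cutting is a single chain of implications that is valid
whatever the colours (Lemma~\ref{lem-splice}). The growth of the margins is
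governed by one immediate inequality between integers,
\eqref{eq-up} below. At that level the two colours are symmetric, so only
one has to be treated (Lemma~\ref{lem-pairs}).

The saving is larger still for counting solutions, a question solved
in~\cite{CS10} for $\PEP$. The general case takes a second family of
margins and five more lemmas in~\cite[Section~5]{KS15}. We need no further
definition of margins and no further lemma, since our splicing lemma does
not depend on which of the two positions comes first.

\paragraph{Outline of the article.}
Section~\ref{sec-words} fixes notation. Section~\ref{sec-bad} deals with bad
sequences, starting from Higman's Lemma, which together with K\H{o}nig's
Lemma is all that we quote. The main theorem is proved in
Section~\ref{sec-main} and the counting theorem in Section~\ref{sec-count}.

\section{Words, subwords and cancellation}
\label{sec-words}

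\paragraph{Words.}
Alphabets are finite and non-empty, $\eps$ is the empty word, and $|s|$ is
the length of $s$. Given a language $R$, write $s\sim_R t$ if
$xsy\in R\Leftrightarrow xty\in R$ for all words $x,y$. When $R$ is regular,
the number $\mu(R)$ of classes of $\sim_R$ is finite and computable. It is
unchanged by mirroring, and $\mu(R\cap R')\le\mu(R)\,\mu(R')$.

\paragraph{Subwords.}
We have $x\sw y$ when deleting zero or more letters from $y$ can produce
$x$. Common suffixes may be appended and cancelled: for all words $x,y,c$,
\begin{equation}
\label{eq-cancel}
x\sw y \iff xc\sw yc .
\end{equation}
From left to right this is clear. Conversely, an embedding of $xc$ in $yc$
leaves at least $|c|$ positions after the image of $x$, so it sends $x$
into $y$.

\section{Higman's Lemma and sequences of pairs}
\label{sec-bad}

A sequence $x_1,x_2,\ldots$ of words over $\Gamma$ is \emph{$n$-bad} if it
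has no subsequence $x_{j_1}\sw\cdots\sw x_{j_n}$ of length $n$. By Higman's
Lemma~\cite{Hig52}, all $n$-bad sequences are finite. The sequence is
\emph{$k$-controlled} if $|x_j|\le jk$ for every $j$.

As in~\cite{KS15}, for $n\ge1$ and $k\ge 0$ we let $H(n,k,\Gamma)$ be the
greatest length of a sequence that is $n$-bad and $k$-controlled. A standard
argument shows that $H$ is well defined and computable. Under the prefix
ordering, these sequences form a finitely branching tree with no infinite
branch. The tree is finite by K\H{o}nig's Lemma, and exhaustive search finds
its height.

We shall apply $H$ to pairs of words, ordered by
\[
(l,r)\preceq(l',r') \quad\text{iff}\quad l\sw l' \text{ and } r'\sw r .
\]

\begin{lem}[Comparable pairs]
\label{lem-pairs}
Let $(l_i,r_i)_{0\le i\le N}$ be pairs of words over $\Gamma$, each with at
least one empty component. Assume that the integers $d_i=|l_i|-|r_i|$
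satisfy
\[
d_0=d_N=0 \qquad\text{and}\qquad d_{i+1}\le d_i+k \quad (0\le i<N).
\]
Let the indices be divided into at most $n$ classes. If
$N\ge 2H(n+1,k,\Gamma)$, then some class contains indices $a<b$ with
$(l_a,r_a)\preceq(l_b,r_b)$.
\end{lem}

\begin{proof}
Reversing the sequence while swapping the components of each pair turns
$d_i$ into $-d_{N-i}$, and affects neither the assumptions nor the
conclusion. So we may suppose that $d_i\ge0$ for at least half of the $N+1$
indices. List the indices with $d_i\ge 0$ as $0=i_1<\cdots<i_m$. Then
$m>H(n+1,k,\Gamma)$, and each listed $i$ has $r_i=\eps$ and $|l_i|=d_i$.

The index $p=i_{j+1}-1$ either equals $i_j$ or has $d_p<0$, so
$d_{i_{j+1}}\le d_p+k\le d_{i_j}+k$. Hence $|l_{i_j}|\le(j-1)k$. The
sequence $l_{i_1},\ldots,l_{i_m}$ is therefore $k$-controlled, and it is
long enough to have an increasing subsequence of length $n+1$. Two indices
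in that subsequence belong to the same class.
\end{proof}

\section{Deciding $\PEP$ with partial (co)directness}
\label{sec-main}

\begin{defn}[\cite{KS15}]
An instance of $\PEPpc$ consists of morphisms $u,v:\Sigma^*\to\Gamma^*$ and
regular languages $R,R'\subseteq\Sigma^*$. A \emph{solution} is a word
$\sigma\in R$ such that $u(\tau)\sw v(\tau)$ holds for $\tau=\sigma$ and for
each suffix $\tau$ of $\sigma$ that lies in $R'$. The question is whether a
solution exists. Replacing ``suffix'' by ``prefix'' defines $\PEPpd$.
\end{defn}

Given an instance, put
\[
n=\mu(R)\,\mu(R'),\qquad
K_u=\max_{\alpha\in\Sigma}|u(\alpha)|,\qquad
L=H(n+1,K_u,\Gamma).
\]

\begin{thm}[Karandikar and Schnoebelen]
\label{thm-main}
Every solvable $\PEPpc$ instance has a solution of length at most $2L$.
Consequently $\PEPpc$ is decidable.
\end{thm}

The second claim follows from the first: compute $L$ and test all words of
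length at most $2L$.

To prove the first claim, fix a solution $\sigma$ of length $N$. For
$0\le i\le N$ write $\sigma=\pi_i\tau_i$ with $|\pi_i|=i$. Call indices $a$
and $b$ \emph{congruent} if $\tau_a\sim_R\tau_b$ and
$\tau_a\sim_{R'}\tau_b$; there are at most $n$ congruence classes.

Let $w_i$ be the longest suffix of $u(\sigma)$ such that
$w_i\sw v(\tau_i)$. For every suffix $z$ of $u(\sigma)$ and every word $y$,
\begin{equation}
\label{eq-greedy}
z\sw y\,v(\tau_i) \implies z\sw y\,w_i ,
\end{equation}
because the part of $z$ that is sent into $v(\tau_i)$ is a suffix of
$u(\sigma)$, and hence of $w_i$.

Both $w_i$ and $u(\tau_i)$ are suffixes of $u(\sigma)$. Let $c_i$ be the
shorter of the two, and define the \emph{margins} $l_i$ and $r_i$ by
\[
w_i=l_i\,c_i ,\qquad u(\tau_i)=r_i\,c_i .
\]
At least one of $l_i$ and $r_i$ is empty.

\begin{lem}[Splicing lemma]
\label{lem-splice}
Let $a$ and $b$ be congruent indices, in either order. If
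$(l_a,r_a)\preceq(l_b,r_b)$, then $\pi_a\tau_b$ is a solution. Its length is
$N+a-b$.
\end{lem}

\begin{proof}
For every suffix $\rho$ of $\pi_a$, the word $\rho\tau_a$ is a suffix of
$\sigma$, and
\begin{align*}
u(\rho\tau_a)\sw v(\rho\tau_a)
&\implies u(\rho)\,r_a\,c_a\sw v(\rho)\,l_a\,c_a
  &&\text{by \eqref{eq-greedy},}\\
&\implies u(\rho)\,r_a\sw v(\rho)\,l_a
  &&\text{by \eqref{eq-cancel},}\\
&\implies u(\rho)\,r_b\sw v(\rho)\,l_b
  &&\text{as $r_b\sw r_a$ and $l_a\sw l_b$,}\\
&\implies u(\rho)\,r_b\,c_b\sw v(\rho)\,l_b\,c_b
  &&\text{by \eqref{eq-cancel},}\\
&\implies u(\rho\tau_b)\sw v(\rho\tau_b)
  &&\text{as $l_b\,c_b=w_b\sw v(\tau_b)$.}
\end{align*}
The choice $\rho=\pi_a$ gives $u(\pi_a\tau_b)\sw v(\pi_a\tau_b)$, and
$\pi_a\tau_b\in R$ by congruence. Now take a suffix of $\pi_a\tau_b$ that
lies in $R'$. If it is a suffix of $\tau_b$, it is a suffix of $\sigma$ and
there is nothing to prove. Otherwise it is some $\rho\tau_b$ as above. Then
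$\rho\tau_a\in R'$ by congruence, so $u(\rho\tau_a)\sw v(\rho\tau_a)$ and
the chain applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $d_i=|l_i|-|r_i|=|w_i|-|u(\tau_i)|$. Since $w_0=u(\sigma)$ and
$w_N=\eps$, we have $d_0=d_N=0$. When $i$ increases by one, $|w_i|$ cannot
increase, and $|u(\tau_i)|$ decreases by at most $K_u$. Thus
\begin{equation}
\label{eq-up}
d_{i+1}\le d_i+K_u .
\end{equation}
If $N\ge2L$, Lemma~\ref{lem-pairs} provides congruent indices $a<b$ with
$(l_a,r_a)\preceq(l_b,r_b)$, and Lemma~\ref{lem-splice} gives a solution
shorter than $\sigma$. A shortest solution therefore has length less than
$2L$.
\end{proof}

Mirroring $R$, $R'$ and the images of all letters turns a $\PEPpd$ instance
into a $\PEPpc$ instance with the same $L$ and with mirrored solutions.

\begin{cor}
Every solvable $\PEPpd$ instance has a solution of length at most $2L$. In
particular $\PEPpd$ is decidable, and so are $\PEP$ (where
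$R'=\varnothing$) and $\PEPd$ (where $R'=\Sigma^*$).
\end{cor}

\begin{rem}
A shortest solution even has length less than $L$, because
Lemma~\ref{lem-pairs} holds as soon as $N\ge H(n+1,k,\Gamma)$. If $k=0$,
every $d_i$ is zero and the proof of the lemma goes through with $m=N+1$.
Let $k\ge1$ and suppose that the conclusion fails. Take $i_1,\ldots,i_m$ as
in that proof, so that $2m\ge N+1$. Since $l_0=\eps$, none of
$i_2,\ldots,i_m$ is in the class of $0$. Choose a letter $\gamma\in\Gamma$,
form the $k$-controlled sequence
\[
l_{i_2},\ \ldots,\ l_{i_m},\ \gamma^m,\ \gamma^{m-1},\ \ldots,\ \gamma,\ \eps ,
\]
and assign its last $m+1$ terms to the class of $0$. No term is a subword of
a later term of the same class, so the sequence is $(n+1)$-bad. Hence
$N<2m\le H(n+1,k,\Gamma)$.
\end{rem}

\section{Counting solutions}
\label{sec-count}

The same two lemmas prove the counting theorem of~\cite{KS15}. Put
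\[
K_v=\max_{\alpha\in\Sigma}|v(\alpha)|,\qquad
M=H(n+1,K_v,\Gamma),\qquad
M'=H\bigl((2M+2)n+1,K_u,\Gamma\bigr).
\]

\begin{thm}[Karandikar and Schnoebelen]
\label{thm-count}
These three properties of a $\PEPpc$ or $\PEPpd$ instance are equivalent:
\begin{description}
\item[(a)] the set of solutions is infinite;
\item[(b)] some solution is longer than $2M$;
\item[(c)] some solution has its length in the interval $(2M,2M']$.
\end{description}
Consequently the number of solutions, in $\mathbb{N}\cup\{\infty\}$, is
computable.
\end{thm}

To compute that number, test (c), and if it fails count the solutions of
length at most $2M$.

\begin{proof}
By mirroring it is enough to treat $\PEPpc$. Each of (a) and (c) clearly
implies (b).

For (b)$\Rightarrow$(a), let $\sigma$ be any solution of length $N>2M$, and
keep the notation of Section~\ref{sec-main}. If $\tau_i=\alpha\,\tau_{i+1}$
with $\alpha\in\Sigma$, then $w_i\sw v(\alpha)\,w_{i+1}$
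by~\eqref{eq-greedy}. As $|u(\tau_i)|\ge|u(\tau_{i+1})|$, we get
\[
d_i\le d_{i+1}+K_v .
\]
So Lemma~\ref{lem-pairs} applies, with $k=K_v$, to the reversed sequence
$(l_N,r_N),\ldots,(l_0,r_0)$. It gives congruent indices $a>b$ with
$(l_a,r_a)\preceq(l_b,r_b)$. By Lemma~\ref{lem-splice} there is a solution
longer than $\sigma$. Hence there is no longest solution.

For (b)$\Rightarrow$(c) we argue as in~\cite{KS15}. The set $S$ of words
longer than $2M$ has $\mu(S)\le2M+2$. Replacing $R$ by $R\cap S$ gives an
instance that is solvable by (b). Since $H$ is non-decreasing in its first
argument, Theorem~\ref{thm-main} shows that this instance has a solution of
length at most $2M'$.
\end{proof}

\section{Concluding remarks}

Cutting a solution and pumping it are the same operation,
$\sigma\mapsto\pi_a\tau_b$, and one condition on one family of margins
justifies both. The two length bounds differ only because the signed length
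$d_i$ of the margins rises by at most $K_u$ at each step, whereas it falls
by at most $K_v$.

The bounds of~\cite{KS15} are obtained with the same function $H$ and the
same arguments. The complexity upper bounds derived there from the estimates
of~\cite{SS11} therefore follow from the present proof as well.

\end{document}
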